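\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sum}{\operatorname{Sum}}
\begin{document}

\title{Exact solution of the Kondo Coulomb gas at finite cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Anderson-Yuval gas of the anisotropic Kondo problem
without removing the cutoff. For a family of regularizations with
discrete time and a hard core, the interaction among all pairs of
charges can be traded exactly for one between neighbors only, plus a
one-body potential. For the smallest core, the partition function on
$N$ time slices is an $N\times N$ tridiagonal determinant, for every
anisotropy $0<g<1$, fugacity and magnetic field. Removing the cutoff
for $g<1/2$ gives a closed formula for the integrals which Fendley and
Saleur determined recursively.
\end{abstract}
\maketitle

More than fifty years ago, Anderson and Yuval rewrote the Kondo
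problem as a gas of spin flips, which alternate in sign, interact
logarithmically and have a hard core \cite{YA}. Varying the core gave
the renormalization-group flow \cite{AYH}. The thermodynamics was
later found by the Bethe ansatz \cite{BA}, but the integrals defining
the gas were evaluated only by Fendley and Saleur \cite{FS}, who
related them recursively to the Jack-polynomial sums of the boundary
sine-Gordon model \cite{FLSjack}. Their relation extends to non-zero
field and, by analytic continuation, past the Toulouse point
\cite{FLS}, and it is a case of Baxter's $TQ$ relation \cite{BLZ}. In
the most complete form of the solution, both partition functions are
spectral data of a Schr\"odinger equation \cite{DT,BLZode}. Such
equations have also been proposed for several channels \cite{multi}.

These solutions of the gas all assume that the core has been sent to
zero. They describe only the scaling limit, and from the Toulouse
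point onward the gas does not even exist in this limit without
subtractions. With a cutoff, much less is known. Lattice log-gases
have been solved at isolated couplings \cite{Gaudin}, the alternating
one by Forrester \cite{Forrester}, and \v{S}amaj has treated the effect
of a small core \cite{Samaj}. In this paper we give a regularization
which is exactly solvable at every value of the cutoff, anisotropy,
fugacity, field and temperature. We know of no earlier solution of the
cut-off gas in this generality.

The derivation uses neither the boundary sine-Gordon model nor the
Yang-Baxter equation. We observe that the Boltzmann weight is a
coefficient in the product of two of the difference operators of Noumi
and Sano \cite{NS}. The first carries each positive charge to the next
negative one, and the second carries it on to the next positive one.
(They are discrete relatives of the $Q$-operator for Jack polynomials
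\cite{KMS}, taken at coupling $1-g$ rather than $g$.) The partition
function is then a trace, which can be computed because the operators
are triangular.

We begin by defining the gas and stating the solution. After proving
it, we take the continuum and zero-temperature limits. The same gas
describes the dissipative two-state system \cite{Leggett} and the
domain walls of an Ising chain with inverse-square interactions
\cite{AYising}.

We measure Euclidean time $\tau$ in units of $1/T$. A history of the
impurity spin is a function $\sigma(\tau)=\pm1$ on a circle of unit
length, with flips at $\tau_1<\dots<\tau_{2n}$ carrying alternating
charges $e_i=\pm1$. Without a cutoff the partition function is
${\cal Z}_K=2\cosh B+\sum_{n\ge1}x_K^{2n}Q_{2n}$, where
\begin{equation}
Q_{2n}=\sum_{e_1=\pm1}\int d^{2n}\tau\; e^{B\int\sigma}
\prod_{i<j}\langle\tau_j-\tau_i\rangle^{2ge_ie_j}
\label{AY}
\end{equation}
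and $\langle u\rangle\equiv2\sin\pi u$. Here $x_K$ is the fugacity and
$B$ the magnetic field. The Toulouse point is $g=1/2$ and the
isotropic point is $g=1$. The integrals converge for $g<1/2$, and at
$B=0$ they are those of \cite{FS}.

We now take any $0<g<1$ and replace the circle by a ring of $N$ spins
$\sigma_a=\pm1$. Successive flips must be at least $c$ sites apart,
where $c$ is a positive integer. Define $[r]\equiv2\sin(\pi r/N)$ and
\begin{equation}
G(r)=\prod_{s=1}^{r}\frac{[s-g]}{[s]},\qquad G(0)=1 .
\label{G}
\end{equation}
Two like or two unlike charges at distance $r$ are given the positive
weights
\begin{equation}
\begin{split}
w_+(r)&=\frac{1}{G(r)\,G(N-r)},\\
w_-(r)&=G(r-c)\,G(N-r-c)
\end{split}
\label{w}
\end{equation}
respectively. The partition function is
\begin{equation}
Z_N=\sum_{\sigma}\lambda^{\rm flips}\;e^{h\sum_a\sigma_a}
\prod_{\text{pairs of flips}}w_\pm(r).
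\label{ZN}
\end{equation}

Products like (\ref{G}) are the usual substitutes for powers in
discrete log-gases \cite{BGG}. To see this here, write
$\sin\pi u=\pi u(1-u)e^{\theta(u)}$, where $\theta$ is smooth on
$[0,1]$ and $\theta(0)=0$. Then
\[
G(r)=\frac{\Gamma(r+1-g)}{\Gamma(1-g)\,r!}\,
\frac{\Gamma(N+g)\Gamma(N-r)}{\Gamma(N)\Gamma(N-r+g)}\,
e^{-g\theta(r/N)+O(1/N)} .
\]
By Stirling's formula, with $\gamma\equiv(2\pi/N)^g/\Gamma(1-g)$,
\begin{equation}
G(r)=\gamma\,[r]^{-g}
\Big(1+O\Big(\frac1r+\frac1{N-r}\Big)\Big),
\label{Gasym}
\end{equation}
and the last factor is bounded above and away from zero for $0<r<N$.
Thus $w_\pm\approx\gamma^{\mp2}[r]^{\pm2g}$ at distances large
compared with $c$. A configuration with $2n$ flips has $n$ more unlike
pairs than like ones, so (\ref{ZN}) regularizes ${\cal Z}_K$ with
\begin{equation}
x_K=N\gamma\lambda,\qquad B=Nh .
\label{scaling}
\end{equation}
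For $c=1$ all $2^N$ configurations are allowed, and
\begin{equation}
w_+(r)\,w_-(r)=\frac{[r]^2}{[r-g][r+g]}.
\label{ww}
\end{equation}
The model is then an Ising ring whose couplings fall off as $g/2r^2$,
with an additional $1/r^2$ interaction between domain walls which does
not depend on their charges. The short-distance form (\ref{w}) is what
makes the gas solvable. We make no claim about a logarithm which is
simply truncated.

Our main result removes the long-range interaction from (\ref{ZN}).
Define
\[
\zeta_S=e^{i\pi(2S-N)/N},\qquad U(S)=\frac{\zeta_S^{\,g}}{1+\zeta_S},
\]
where $\zeta_S^{\,g}\equiv e^{i\pi g(2S-N)/N}$, and
\[
v_k=\sum_{\mu=0}^{k}G(\mu)\,G(k-\mu)\,e^{h(2\mu-k)},
\]
with $v_k=0$ for $k<0$. Then for all $N$, $c$, $\lambda$ and $h$,
\begin{multline}
Z_N=2\cosh Nh\\
+N\sum_{n\ge1}\lambda^{2n}\sum_{\{S_i\}}
\prod_{i=1}^{n}v_{S_i-S_{i-1}-2c}\prod_{i=1}^{n-1}U(S_i),
\label{chain}
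\end{multline}
where the inner sum is over integers $0=S_0<S_1<\dots<S_n=N$. Each
charge now interacts only with its neighbors and with the potential
$U$. For $c=1$ the whole series can be summed. We find $Z_N=P_N$,
where $P_0=1$, $P_1=2\cosh h$ and
\begin{equation}
\begin{split}
P_{m+1}&=2\cosh h\;P_m-b(\zeta_m)\,P_{m-1},\\
b(\zeta)&\equiv(1+\zeta)(1-\lambda^2\zeta^{g}).
\end{split}
\label{rec}
\end{equation}
In other words, $Z_N$ is the determinant of the tridiagonal matrix
with $2\cosh h$ on the diagonal, $1$ above it and
$b(\zeta_1),\dots,b(\zeta_{N-1})$ below it.

It is not evident that (\ref{rec}) produces positive coefficients, so
a few checks are useful. Listing the configurations for $c=1$ gives
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|}\hline
$N$ & coefficient of $\lambda^2$ & coefficient of $\lambda^4$\\
\hline\hline
2 & $2$ & $0$\\ \hline
3 & $6G(1)\cosh h$ & $0$\\ \hline
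4 & $8G(2)\cosh2h+4G(1)^2$ & $2$\\ \hline
\end{tabular}
\end{center}
in agreement with (\ref{rec}). For $N=5$ the coefficient of
$\lambda^4$ is $10G(1)\cosh h\,[3-g]/[3]$, which (\ref{chain})
reproduces through the identity $U(2)+U(3)=[3-g]/[3]$. At $g=0$, the
factor $1-\lambda^2$ can be scaled out of (\ref{rec}). This gives
$P_N=\rho_+^N+\rho_-^N$ with
$\rho_\pm=\cosh h\pm(\sinh^2h+\lambda^2)^{1/2}$, as it should for the
nearest-neighbor Ising ring.

The proof of (\ref{chain}) starts by rewriting the weight. Fix $n$,
and let the $i$-th domain of up spins run from $\xi_i$ to $\eta_i$,
with $\xi_1=0$ and
\begin{equation}
\eta_i=\xi_i+c+\mu_i,\qquad \xi_{i+1}=\eta_i+c+\nu_i .
\label{pos}
\end{equation}
The $\mu_i$ and $\nu_i$ are non-negative integers with total
$|\mu|+|\nu|=M\equiv N-2nc$. Consider
\[
W_\mu(\xi)=\prod_{i,j=1}^n\prod_{s=1}^{\mu_i}
\frac{[\xi_i-\xi_j+s-g]}{[\xi_i-\xi_j+s]} .
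\]
Let $r(a,a')\in[0,N)$ be the distance from $a$ forward to $a'$. Since
$[u-g]/[u]$ has period $N$, the product over $s$ equals
$G(r(\xi_j,\eta_i)-c)/G(r(\xi_j,\xi_i))$. Likewise the factors of
$W_\nu(\eta)$ are $G(r(\eta_j,\xi_{i+1})-c)/G(r(\eta_j,\eta_i))$.
Together these make up exactly the pair weights (\ref{w}). The
coefficient of $\lambda^{2n}$ in $Z_N$ is therefore $NY/n$, where
\begin{equation}
Y=\sum_{|\mu|+|\nu|=M}e^{h(|\mu|-|\nu|)}\,W_\mu(\xi)\,W_\nu(\eta).
\label{Y}
\end{equation}
We must show that
\begin{equation}
Y=n\sum_{|k|=M}\prod_{i=1}^n v_{k_i}\prod_{i=1}^{n-1}U(S_i).
\label{goal}
\end{equation}
Here $k=(k_1,\dots,k_n)$ has non-negative integer entries,
$\ell_i\equiv k_i+2c$ and $S_i=\ell_1+\dots+\ell_i$.

At fixed $n$ and $M$, both (\ref{Y}) and (\ref{goal}) make sense for
any real $c>0$, if $N$ is replaced everywhere by $L=M+2nc$. They are
continuous in $c$, because $0<S_i<L$ for $i<n$ and the argument of
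every bracket in a denominator lies strictly between two consecutive
multiples of $L$. We may thus assume that $c$ is irrational. Writing
$p^u\equiv e^{2\pi iu/L}$, we then have that $p$ is not a root of
unity, and that
\begin{equation}
p^{\,2cj+s}\ne1\qquad\text{for } j=1,\dots,n-1,\quad s\in\mathbb Z .
\label{generic}
\end{equation}

We next introduce operators acting on functions of
$x=(x_1,\dots,x_n)$:
\begin{gather*}
(H_lf)(x)=\sum_{|\mu|=l}A_\mu(x)\,f(p^{\mu}x),\\
A_\mu(x)=\prod_{i=1}^n\prod_{s=1}^{\mu_i}R(p^sx_i),\qquad
R(y)=\prod_{j=1}^n\frac{1-p^{-g}y/x_j}{1-y/x_j},
\end{gather*}
where $p^\mu x=(p^{\mu_1}x_1,\dots,p^{\mu_n}x_n)$. These are the
operators of \cite{NS} with $(q,t)=(p,p^{1-g})$, conjugated by the
Vandermonde determinant. Since
$(1-p^{u-g})/(1-p^u)=p^{-g/2}[u-g]/[u]$, at $x_i=p^{\xi_i}$ we have
\begin{equation}
A_\mu(x)=p^{-gn|\mu|/2}\,W_\mu(\xi).
\label{AW}
\end{equation}

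We need the fact that $H_l$ maps antisymmetric Laurent polynomials to
antisymmetric Laurent polynomials. It follows from \cite{NS}, but is
easily shown directly. Antisymmetry is clear. The only possible poles
are simple ones at $x_j=p^sx_i$, with $i\ne j$ and $s\ge1$, and they
come from the terms with $\mu_i\ge s$. On these terms consider the
involution $(\mu_i,\mu_j)\to(\mu_j+s,\mu_i-s)$. At the pole, the
factors of $A_\mu$ belonging to $i$ and $j$ are the $R(p^rx_i)$ with
$r$ running over the three intervals $(0,s]$, $(s,\mu_i]$ and
$(s,s+\mu_j]$. The only singular one is $R(p^sx_i)$. The involution
exchanges the last two intervals, so it preserves the residue of
$A_\mu$. It also exchanges the $i$-th and $j$-th arguments of
$f(p^\mu x)$, so the residues cancel.

Let $D$ be $\sum_{l=0}^M e^{h(2l-M)}H_lH_{M-l}$ combined with the
rescaling of all the $x_i$ by $p^{2c}$. Explicitly,
\begin{gather*}
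(Df)(x)=\sum_{|k|=M}D_k(x)\,f(p^{\ell}x),\\
D_k(x)=\sum_{\mu+\nu=k}e^{h(|\mu|-|\nu|)}A_\mu(x)A_\nu(p^\mu x).
\end{gather*}
The $D_k$ depend only on ratios of the $x_i$. Let $x^{(k)}$ be the
point with $x_1=1$ and $x_{i+1}=p^{\ell_i}x_i$. By (\ref{pos}) and
(\ref{AW}),
\begin{equation}
Y=p^{\,gnM/2}\sum_{|k|=M}D_k(x^{(k)}).
\label{YD}
\end{equation}
Because $p^L=1$, the shift $x\to p^\ell x$ permutes the coordinates of
$x^{(k)}$ cyclically. Hence (\ref{YD}) is a sum over fixed points, and
in the spirit of \cite{AB} we compare it with a trace of $D$.

For $\kappa\in\mathbb Z^n$ define
$a_\kappa=\sum_\omega\sgn(\omega)\,x^{\omega\kappa}$, where $\omega$
runs over permutations and $(\omega\kappa)_i=\kappa_{\omega(i)}$. Let
$E(\kappa)$ be the coefficient of $x^\kappa$ in $Da_\kappa$. Since
$Da_\kappa$ is an antisymmetric Laurent polynomial, $E$ is symmetric
in $\kappa$. It vanishes when two entries coincide. Since $p^L=1$, it
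is a function on the lattice
$\Lambda=\mathbb Z^n/\mathbb Z(1,\dots,1)$. Now expand
$D_k=\sum_\alpha d_k(\alpha)x^\alpha$ as a power series in the ratios
$x_{i+1}/x_i$. The factors of $R(p^sx_i)$ with $j>i$, $j<i$ and $j=i$
have constant terms $p^{-g}$, $1$ and $p^{-g/2}[s-g]/[s]$, so
\begin{gather}
d_k(0)=\prod_{i=1}^n v_{k_i}\,p^{-gk_i(n-i+1/2)},
\label{d0}\\
E(\kappa)=\sum_{k,\omega}\sgn(\omega)\,p^{\,\ell\cdot\omega\kappa}\,
d_k(\kappa-\omega\kappa).
\label{E}
\end{gather}

The sum of $E$ over $\Lambda$ does not converge, so we define it
algebraically, as is done when counting lattice points in polyhedra
\cite{Barvinok}. Call a function $f$ on $\Lambda$ summable if $\Pi f$
has finite support for some finite linear combination $\Pi$ of
translations whose coefficients have a non-zero sum $\Pi(1)$. In that
case set
\[
\Sum f=\frac1{\Pi(1)}\sum_{\kappa\in\Lambda}(\Pi f)(\kappa).
\]
Using the product $\Pi\Pi'$ of two such combinations, one sees that
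this is independent of the choice of $\Pi$ and linear in $f$. It is
also invariant under automorphisms of $\Lambda$. There are two rules.
(i) If some translation multiplies $f$ by a constant other than $1$,
then $\Sum f=0$. (ii) If the values of $f$ are the terms of the
power-series expansion of a rational function, at a point where its
denominator does not vanish, then $\Sum f$ is the value of the
function there. For (i) one takes $\Pi$ to be the translation minus
the constant, and for (ii) multiplication by the denominator.

We compute $\Sum E$ in two ways. First suppose that
$\kappa_1>\dots>\kappa_n$. For $\omega\ne1$, the monomial
$x^{\kappa-\omega\kappa}$ is a non-empty product of the inverse ratios
$x_i/x_{i+1}$, so only $\omega=1$ contributes to (\ref{E}). Moreover
$p^{\,\ell\cdot\kappa}=\prod_{i<n}p^{S_i(\kappa_i-\kappa_{i+1})}$, and
$p^{S_i}\ne1$ by (\ref{generic}). Summing these geometric series by
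rule (ii) and using the symmetry of $E$ gives
\begin{equation}
\Sum E=n!\sum_kd_k(0)\prod_{i=1}^{n-1}\frac{p^{S_i}}{1-p^{S_i}} .
\label{first}
\end{equation}

Second, we sum each term of (\ref{E}) over all of $\Lambda$. Suppose
$\omega$ has a cycle $C$ of length less than $n$. Adding $1$ to each
$\kappa_i$ with $i\in C$ multiplies the term by
$\prod_{i\in C}p^{\ell_i}$. This differs from $1$ by (\ref{generic}),
so the term gives zero by rule (i). If instead $\omega$ is an
$n$-cycle, then $\kappa\to\alpha=\kappa-\omega\kappa$ is an
isomorphism from $\Lambda$ to the lattice of integer vectors with zero
sum. We have $p^{\,\ell\cdot\omega\kappa}=x^\alpha$ at a point with
$x_{\omega(i)}=p^{\ell_i}x_i$ for all $i$, and such a point exists
because $p^L=1$. The non-constant denominators of $D_k$ are of the
form $1-p^sx_i/x_j$ with integer $s$, and by (\ref{generic}) they do
not vanish there. Rule (ii) then gives $(-1)^{n-1}D_k(x)$. Since $D$
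commutes with permutations, the $(n-1)!$ cycles contribute equally
once we sum over $k$, and
\begin{equation}
\Sum E=(-1)^{n-1}(n-1)!\sum_kD_k(x^{(k)}).
\label{second}
\end{equation}

Combining (\ref{YD}), (\ref{first}) and (\ref{second}), we obtain
\[
Y=n\,p^{\,gnM/2}\sum_kd_k(0)\prod_{i=1}^{n-1}\frac1{1-p^{-S_i}} .
\]
We insert (\ref{d0}) and use
$\sum_ik_i(n-i)=\sum_{i<n}S_i-cn(n-1)$. The powers of $p^g$ collect
into $\prod_{i<n}p^{\,g(L/2-S_i)}$, so that each $S_i$ comes with the
factor $U(L-S_i)$. Reversing the order of the $k_i$ turns this into
(\ref{goal}), which proves (\ref{chain}).

To derive (\ref{rec}), we set $c=1$ and write (\ref{chain}) as
\begin{gather}
Z_N=2\cosh Nh+N\lambda^2\sum_{S}v_{N-S-2}\,\psi_S,
\label{Zpsi}\\
\psi_0=1,\qquad
\psi_S=\lambda^2U(S)\sum_{S'}v_{S-S'-2}\,\psi_{S'} .
\label{psi}
\end{gather}
For the moment, replace $N$ by an irrational $L$ in $[r]$ and
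$\zeta_m$, so that $\zeta_m=-p^m$. Let
$(p)_m=\prod_{s=1}^m(1-p^s)$, and introduce the formal series
$\varepsilon(X)=\sum_mX^m/(p)_m$ and
$F(X)=\varepsilon(e^hX)\,\varepsilon(e^{-h}X)=\sum_mF_mX^m$. The
identity $\varepsilon(pX)=(1-X)\varepsilon(X)$ and the $q$-binomial
theorem give
\begin{gather*}
F(pX)=(1-2X\cosh h+X^2)F(X),\\
\frac{F(p^gX)}{F(pX)}=\sum_kv_k\,p^{gk/2}X^k .
\end{gather*}
In terms of $\varphi(X)=\sum_mP_mX^m/(p)_m$, the recursion (\ref{rec})
reads
\begin{multline*}
(1-2X\cosh h+X^2)\varphi(X)-\varphi(pX)\\
=\lambda^2e^{-i\pi g}p^gX^2\varphi(p^gX).
\end{multline*}
Substituting $\varphi(X)=F(X)\sum_Sp^{-gS/2}\psi_SX^S$ and dividing by
$F(pX)$ yields precisely (\ref{psi}). Hence
\[
P_N=(p)_N\sum_{S=0}^NF_{N-S}\,p^{-gS/2}\psi_S .
\]
Now let $L\to N$, so that $1-p^N\to0$ and $(p)_{N-1}\to N$. Only $F_N$
and $\psi_N$ can be singular. The term $S=0$ tends to $2\cosh Nh$, and
by (\ref{psi}) the term $S=N$ tends to the second term of
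(\ref{Zpsi}). This proves that $Z_N=P_N$.

Having solved the lattice gas, we can make time continuous. Let
$N\to\infty$ with $c/N\to\delta$ and with (\ref{scaling}) fixed. By
(\ref{Gasym}), we obtain the gas (\ref{AY}) with a hard core $\delta$,
and with the weight of an unlike pair changed from
$\langle u\rangle^{-2g}$ to
$(\langle u\rangle^2-\langle\delta\rangle^2)^{-g}$. Equation
(\ref{chain}) becomes
\begin{multline}
Q_{2n}=\int_{0=u_0<u_1<\dots<u_n=1}\;
\prod_{i=1}^{n}v(u_i-u_{i-1}-2\delta)\\
\times\prod_{i=1}^{n-1}
\frac{e^{i\pi(g-1/2)(2u_i-1)}}{2\sin\pi u_i}\,du_i ,
\label{cont}
\end{multline}
where $v(u)=0$ for $u<0$, and otherwise
\[
v(u)=\int_0^u dr\;
\frac{e^{B(2r-u)}}{\langle r\rangle^{g}\langle u-r\rangle^{g}} .
\]
This holds for all $0<g<1$ when $0<2n\delta<1$. It also holds for
$\delta=0$, reached with $c=1$, when $g<1/2$.

To justify the limit, we note that both sides are Riemann sums
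dominated by integrable powers. For $\delta>0$, the potential $U$ is
bounded. Both rescaled summands are then at most a constant times
$\prod_i((\mu_i+1)/N)^{-g}((\nu_i+1)/N)^{-g}$. For $c=1$ and $g<1/2$,
Cauchy's determinant formula bounds the rescaled Boltzmann weight by a
constant times
\[
\Big|\det\frac1{[\xi_i-\eta_j]}\Big|^{2g}\le
\sum_\omega\prod_i\big|[\xi_i-\eta_{\omega(i)}]\big|^{-2g}.
\]
On the other side, the Schwarz inequality gives $v(u)=O(u^{1-2g})$,
and likewise for $v_k/(N\gamma^2)$ with $u=(k+1)/N$. We assign to each
$u_i\le1/2$ the factor $v$ on its left, and to each $u_i>1/2$ the one
on its right. The summand is then at most a constant times
$\prod_{i<n}\langle u_i\rangle^{-2g}$, as required.

At $\delta=B=0$, (\ref{cont}) gives the coefficients of \cite{FS}
directly, with no recursion. For instance
$Q_2=v(1)=\Gamma(1-2g)/\Gamma(1-g)^2$, as found there, and
\[
Q_4=\int_0^1du\;v(u)\,v(1-u)\,
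\frac{\cos\big(\pi(g-\tfrac12)(2u-1)\big)}{2\sin\pi u}.
\]
The Schr\"odinger equation of \cite{DT,BLZode} is also visible. If we
put $\zeta=e^y$ and formally expand (\ref{rec}) for small $h$, $\zeta$
and $\lambda^2\zeta^g$, we get
$-(2\pi/N)^2\partial_y^2P+(e^y-\lambda^2e^{gy})P=h^2P$. We do not rely
on this expansion, but it suggests viewing (\ref{rec}) as that
equation at finite cutoff.

Finally, we consider zero temperature, which is the limit $N\to\infty$
at fixed $\lambda$ and $h>0$. We take $c=1$ and define
$\rho(\zeta)=\cosh h+(\cosh^2h-b(\zeta))^{1/2}$, with the principal
square root. The ground-state energy ${\cal E}$ per time slice is
given by
\begin{equation}
-{\cal E}\equiv\lim_{N\to\infty}\frac{\ln Z_N}{N}
=h+\frac1\pi\int_0^1\frac{dr}{r}\,\arg\rho(re^{i\pi}).
\label{energy}
\end{equation}
We prove this to all orders in $\lambda$ for every $h>0$. We also
prove it non-perturbatively whenever $b$ takes no value in
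$[\cosh^2h,\infty)$ on the unit circle, for example when
$\cosh^2h>2(1+\lambda^2)$.

Under this condition, $\rho$ is the larger root of
$\rho^2-2\rho\cosh h+b=0$, and $|b/\rho^2|$ stays below a constant
less than $1$ on the circle. Let $t_m=P_m/P_{m-1}$ and
$\rho_m=\rho(\zeta_m)$. Then $t_1=\rho_0$ and
\[
t_{m+1}-\rho_m=\frac{b(\zeta_m)}{t_m\rho_m}\,(t_m-\rho_m).
\]
Since $\rho_m-\rho_{m-1}=O(1/N)$, induction gives
$t_{m+1}=\rho_m+O(1/N)$ uniformly in $m$. Thus $N^{-1}\ln Z_N$ tends
to the average of $\ln\rho$ over the circle. Now cut the unit disc
along $[-1,0]$. On the two sides of the cut, $b$ is not real except at
the endpoints, where it equals $0$ and $1$. The bounded analytic
function $b$ therefore avoids the ray $[\cosh^2h,\infty)$ on the whole
boundary, and hence inside. Collapsing the contour of
$\oint\ln\rho\,d\zeta/(2\pi i\zeta)$ onto the cut, with
$\ln\rho(0)=h$, gives (\ref{energy}).

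For $\cosh h>2$ this argument is uniform in complex $|\lambda|\le1$,
so the Taylor coefficients in $\lambda$ converge as well. To reach all
$h>0$, we view $e^{-Nh}Z_N-e^{-2Nh}$ as a gas of down domains $I$.
They have activity $\lambda^2w_-(|I|)e^{-2h|I|}$, with $w_-$ bounded,
and a pair weight $\Phi$ which vanishes when they touch or overlap. By
(\ref{G}) and (\ref{ww}), the second difference of $\ln w_+$ and
$\ln(w_+w_-)$ are both $O(d^{-2})$, where $d$ is the distance on the
ring. Hence $\ln\Phi=O(|I||I'|/d^2)$ for domains whose left ends are a
distance $d\ge2(|I|+|I'|)$ apart. For smaller $d$, (\ref{Gasym}) gives
$\Phi=O((|I|+|I'|)^4)$. In all cases
$|\Phi-1|\le{\rm const}\,(|I||I'|)^6/(1+d^2)$. Summing along a
spanning tree shows that each connected Mayer graph is $O(N)$, locally
uniformly in ${\rm Re}\,h>0$. The term $e^{-2Nh}$ is negligible at
each order. By Vitali's theorem, every Taylor coefficient of
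$N^{-1}\ln Z_N$ converges to an analytic function of $h$. The
coefficients of the right side of (\ref{energy}) are also analytic for
$h>0$, so the two agree there. We have not proved (\ref{energy})
beyond perturbation theory when the condition on $b$ fails, as it does
when $\lambda$ and $h$ are both small. The finite-$N$ results
(\ref{chain}) and (\ref{rec}) carry no such restriction.

We have thus shown that the solvability of the Anderson-Yuval gas
survives both a lattice and a hard core. The trace formula used only
that $D$ is triangular and preserves antisymmetric polynomials, so it
should extend to products of more than two of the $H_l$, which would
describe impurities with more than two states. It would be interesting
to know whether it can also give the correlation functions of the
spin.

\end{document}
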